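\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\fr}[1]{\Big\{\frac{#1}{m}\Big\}}

\title{\bf Weierstrass gaps on Kummer extensions\\ via degrees of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $D$ be the sum of the places in one fibre of a Kummer extension
$y^m=f(x)$. We give a short proof of the formula of Abd\'on, Borges and Quoos
for $\ell(sD)-\ell((s-1)D)$, with no restriction on the ramification. After
the fibre is moved to infinity, taking $m$-th powers reduces the problem to
reading off the degree of a polynomial.

\vspace{0.5cm}
\noindent
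MSC2020: Primary 14H55; Secondary 11R58, 14H05.
\end{abstract}

\section{Introduction}

Consider a place $Q$ of a function field $F$ in one variable over an
algebraically closed field $K$. The integers $s\geq 0$ such that $sQ$ is the
pole divisor of some function form the {\em Weierstrass semigroup} $H(Q)$, and
the positive integers missing from it are the {\em gaps} at $Q$. Thus $s$ is a
gap exactly when $\ell(sQ)=\ell((s-1)Q)$.

In 2013, Abd\'on, Borges and Quoos \cite[Theorem 3.5]{ABQ} computed
$\ell(sD)-\ell((s-1)D)$ when $F/K(x)$ is a Kummer extension $y^m=f(x)$ and $D$
is the sum of the places above one place of $K(x)$. Their formula determines
the gaps at every totally ramified place, and they applied it to maximal
curves and to Weierstrass weights. Cotterill, Mendoza and Speziali \cite{CMS}
later built on this gap criterion to find generators of the semigroups.

The proof in \cite{ABQ} starts from a theorem of Maharaj
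\cite[Theorem 2.2]{M}, which decomposes the Riemann--Roch space of an
invariant divisor by means of a restriction operation from divisors of $F$ to
divisors of $K(x)$. One computes the divisors $sD+(y^t)$, restricts them,
applies Riemann--Roch on $K(x)$, and compares the resulting sums of integer
parts for consecutive values of $s$. The shortest version of this argument
that we know is due to Zhang and Zhao. They obtain a dimension formula for
invariant divisors \cite{ZZ2}, and carry out the comparison at totally
ramified places \cite[Section 3]{ZZ1}. Their treatment allows finite constant
fields, and it goes through the same steps.

In this paper we prove the full formula of \cite{ABQ} without restricting
divisors, without Riemann--Roch, and without comparing sums of integer parts.
We take a generator $w$ of $K(x)$ whose pole lies under $D$. An eigenfunction
of the Galois group then belongs to $\cL(sD)$ exactly when its $m$-th power is
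a polynomial in $w$ of small enough degree. This gives one list of functions,
independent of $s$, that contains a basis of every $\cL(sD)$, and the formula
counts the members of the list with pole order $s$. Neither the divisor of $y$
nor the ramification outside $D$ has to be computed.

The ingredients are classical. Splitting a function into eigenfunctions, which
takes one line below, is also the idea behind Maharaj's theorem; see
\cite{KZ} for Galois covers of Riemann surfaces. Our functions $z_t$ are the
usual integral basis of a radical extension (\cite[\S 3]{EV}, \cite{Wu}). Bases
of the shape $w^kz_t$ go back to Dedekind and Weber (see \cite{He} for a modern
treatment), and Hu and Yang \cite{HY} found monomial bases for Kummer
extensions with equal multiplicities and totally ramified branch places. The
integer $N_t$ of Remark \ref{round} occurs, in other notation, in \cite{CMS}
and \cite{ZZ1}. Our contribution is only the short derivation of the formula
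from these ideas.

Section 2 fixes the notation, and Section 3 contains the whole proof. In
Section 4 we read off the semigroup at a totally ramified place.

\section{Notations and Preliminaries}

The field $K$ is algebraically closed, of characteristic $p\geq 0$. For a
divisor $D$ of $F$, the space $\cL(D)$ consists of $0$ and the functions $z$
with $(z)\geq -D$, and $\ell(D)$ is its dimension over $K$. We write $(a,b)$
for the greatest common divisor and $\{a\}=a-\lfloor a\rfloor$ for the
fractional part.

Let $m\geq 2$ with $p\nmid m$. We work with the {\em Kummer extension}
$F=K(x,y)$, where
$$
y^m=f=\prod_{i=1}^{r}(x-\alpha_i)^{\lambda_i},\qquad 0<\lambda_i<m.
$$
Here the $\alpha_i\in K$ are distinct, and $f$ is not a $d$-th power in $K(x)$
for any divisor $d>1$ of $m$. To the roots of $f$ we add an arbitrary further
point $\alpha_0\in K$, with $\lambda_0=0$, and the point $\alpha_{r+1}=\infty$,
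with $\lambda_{r+1}=-(\lambda_1+\cdots+\lambda_r)$. If $P_i$ is the place of
$K(x)$ at $\alpha_i$, the divisor of $f$ in $K(x)$ is
$\sum_{i=0}^{r+1}\lambda_iP_i$. For $0\leq u\leq r+1$ put
$$
m_u=\frac{m}{(m,\lambda_u)},\qquad D_u=\sum_{Q|P_u}Q,
$$
where $Q$ runs over the places of $F$ above $P_u$.

We quote only the two basic facts about Kummer extensions
\cite[Proposition 3.7.3]{Sti}, on which the earlier proofs also rely.
\begin{itemize}
\item[(a)] $[F:K(x)]=m$, and $F/K(x)$ has an automorphism $\sigma$ with
$\sigma(y)=\zeta y$, where $\zeta\in K$ is a primitive $m$-th root of unity.
\item[(b)] Every place above $P_u$ has ramification index $m_u$.
\end{itemize}

\section{Main result}

Fix $u\in\{0,\ldots,r+1\}$. For $0\leq t<m$ set
$$
S_t=\sum_{i\neq r+1}\fr{t\lambda_i},\qquad
\delta_t=\sum_{i\neq u}\fr{t\lambda_i},
$$
where, here and below, $i$ ranges over $0,\ldots,r+1$.

\begin{remark}\label{round}
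Since the $\lambda_i$ add up to zero, the full sum
$N_t=\sum_i\{t\lambda_i/m\}$ is an integer. Leaving out one term lowers it by
less than $1$. Hence $\lceil \delta_t\rceil=N_t=\lceil S_t\rceil$.
\end{remark}

We now move $P_u$ to infinity. Let $w=1/(x-\alpha_u)$ if $u\leq r$, and $w=x$
if $u=r+1$. Then $K(x)=K(w)$, the pole of $w$ is $P_u$, and
$f=c\prod_{i\neq u}(w-\beta_i)^{\lambda_i}$, where $c\in K^*$ and the values
$\beta_i=w(P_i)$ are distinct. Define
$$
z_t=y^t\prod_{i\neq u}(w-\beta_i)^{-\lfloor t\lambda_i/m\rfloor},
\qquad\text{so that}\qquad
z_t^m=c^t\prod_{i\neq u}(w-\beta_i)^{m\{t\lambda_i/m\}}.
$$
Thus $z_t^m$ is a polynomial in $w$ of degree $m\delta_t$, and all its roots
have multiplicity less than $m$.

\begin{lemma}\label{basis}
For every integer $s\geq 0$, the functions
$$
w^kz_t,\qquad 0\leq t<m,\quad k\geq 0,\quad k+\delta_t\leq s/m_u,
$$
form a basis of $\cL(sD_u)$.
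\end{lemma}

\begin{proof}
By (a), each $z\in F$ is uniquely a sum $\sum_{t=0}^{m-1}h_tz_t$ with
$h_t\in K(w)$, and
$h_tz_t=\frac1m\sum_{n=0}^{m-1}\zeta^{-nt}\sigma^n(z)$. As $\sigma$ fixes
$D_u$, it follows that $z$ lies in $\cL(sD_u)$ if and only if every $h_tz_t$
does.

Let $0\neq h\in K(w)$. Then $hz_t\in\cL(sD_u)$ if and only if
$h^mz_t^m\in\cL(msD_u)$. By (b), this says that the rational function
$h^mz_t^m$ is a polynomial in $w$ of degree at most $ms/m_u$. A pole of $h^m$
has order at least $m$, so no root of $z_t^m$ can cancel it. The condition
therefore holds if and only if $h\in K[w]$ and $\deg h+\delta_t\leq s/m_u$.
\end{proof}

\begin{theorem}[Abd\'on, Borges and Quoos]\label{main}
Let $0\leq u\leq r+1$ and $s\geq 1$ be integers, and let $t_u$ be the unique
solution in $\{0,\ldots,m_u-1\}$ of
\begin{equation}\label{cong}
s+\frac{\lambda_u}{(m,\lambda_u)}\,t\equiv 0\pmod{m_u}.
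\end{equation}
Then $\ell(sD_u)-\ell((s-1)D_u)$ equals the number of integers $j$ with
$0\leq j<(m,\lambda_u)$ and
\begin{equation}\label{ineq}
\sum_{i=0}^{r}\fr{(t_u+jm_u)\lambda_i}\leq
1+\Big\lfloor\frac{s-1}{m_u}\Big\rfloor .
\end{equation}
\end{theorem}

\begin{proof}
In passing from $s-1$ to $s$, the basis of Lemma \ref{basis} gains the
functions $w^kz_t$ with $s-1<m_u(k+\delta_t)\leq s$. Since $N_t$ is an integer,
$\delta_t\equiv-t\lambda_u/m \pmod 1$; in particular $m_u\delta_t$ is an
integer. So we must count the $t\in\{0,\ldots,m-1\}$ for which
$$
k=s/m_u-\delta_t
$$
is a non-negative integer.

This number is an integer exactly when $s/m_u+t\lambda_u/m$ is one. That is
condition \eqref{cong}, so it means $t=t_u+jm_u$ with $0\leq j<(m,\lambda_u)$.
For such $t$, Remark \ref{round} gives
$$
k=\lceil s/m_u\rceil-\lceil\delta_t\rceil=\lceil s/m_u\rceil-\lceil S_t\rceil .
$$
Hence $k\geq 0$ if and only if
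$S_t\leq\lceil s/m_u\rceil=1+\lfloor (s-1)/m_u\rfloor$, which is \eqref{ineq}.
\end{proof}

\section{Totally ramified places}

When $(m,\lambda_u)=1$, the divisor $D_u$ is a single place $Q$. Item (i) below
is the gap criterion of \cite[Corollary 3.6]{ABQ}. Item (ii) is, in other
notation, the description of $H(Q)$ in \cite[Section 3]{CMS}, which now comes
directly from the basis.

\begin{cor}
Suppose that $(m,\lambda_u)=1$, and let $Q$ be the place above $P_u$.
\begin{itemize}
\item[\rm(i)] An integer $s\geq 1$ is a gap at $Q$ if and only if
$S_{t_u}>1+\lfloor (s-1)/m\rfloor$.
\item[\rm(ii)] The least elements of $H(Q)$ in the $m$ residue classes modulo
$m$ are the integers $m\delta_t$, $0\leq t<m$. In particular,
$H(Q)$ is generated by $m,m\delta_1,\ldots,m\delta_{m-1}$.
\end{itemize}
\end{cor}

\begin{proof}
Here $m_u=m$ and only $j=0$ occurs in Theorem \ref{main}, which gives (i). By
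Lemma \ref{basis}, $H(Q)$ consists of the integers $mk+m\delta_t$ with
$k\geq 0$ and $0\leq t<m$. As $m\delta_t\equiv -t\lambda_u\pmod m$, different
values of $t$ give different residue classes. Since $\delta_0=0$, this proves
(ii).
\end{proof}

\end{document}
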